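\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\rm TV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Poi}{Poi}

\begin{document}

\title{Hub discovery in partial correlation graphs without sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hub screening searches a thresholded sample correlation or partial correlation matrix for variables of degree at least $\delta$. For a fixed number $n$ of samples and a large number $p$ of variables, its p-values have so far been justified for sparse covariance matrices. This paper removes the sparsity assumption. Under a local nondegeneracy condition on the population correlation matrix $\Gamma$, we show that the number of discoveries is asymptotically mixed compound Poisson. For $n\ge4$ the covariance-free p-values are asymptotically correct if and only if the largest eigenvalue of $\Gamma$ is $o(p)$. When the smallest eigenvalue is bounded below, their error has the exact order $\|\Gamma\|_F^2/p^2$, up to an additive term $O(p^{-1/\delta})$. We also let $n$ grow. For independent variables we find the effective sample size that governs partial correlation screening whenever $|n-p|\gg\log^3p$.
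\end{abstract}

\maketitle

\begin{center}\bf Keywords\end{center}

Gaussian graphical models, correlation networks, dense covariance, mixed compound Poisson limits, familywise error rate, pseudo-inverse, effective sample size

\section{Introduction}

This paper concerns the false positives that arise when $p$ variables are screened for hubs on the basis of $n$ samples. A hub is a variable whose sample correlation, or sample partial correlation, with at least $\delta$ others has magnitude at least $\rho$. In gene expression analysis and in finance such variables are singled out for further study, so one needs to know how many will appear by chance. In these applications the covariance matrix is unknown and may have no zero entries at all. Even a sparse Gaussian graphical model usually has a dense covariance.

Hero and Rajaratnam \cite{HR11,HR} introduced the screening framework for fixed $n$ and large $p$. Their main result \cite[Props.~1 and 2]{HR} is a Poisson-type approximation to the probability of a discovery. It assumes bounded joint densities of the Z-scores and a weak dependence condition, which they verify for row-sparse covariance (correlations) and block-sparse covariance (partial correlations). Wei, Rajaratnam and Hero \cite{WRH} showed that the correct limit is compound Poisson. For partial correlations they relaxed block sparsity to $(\tau,\kappa)$ sparsity, which still requires all but $o(p)$ of the variables to be mutually uncorrelated. A different screening statistic is studied in \cite{NRR}. For geometric graphs on i.i.d.\ points, the corresponding limit laws are in \cite{Penrose,Otsuka}.

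When $n$ grows, most work treats the largest sample correlation, which corresponds to $\delta=1$. Independent variables are covered in \cite{CJ}, and equicorrelated and autoregressive populations in \cite{FJ,JP,HJPQ}. The spectrum of the pseudo-inverse of a sample covariance matrix is analyzed in \cite{BDP}.

Our results go beyond these papers in four ways: 1) we assume neither sparsity nor weak dependence, and we identify the limit law under strong dependence; 2) we give a condition that is both necessary and sufficient for the limit of \cite{WRH}; 3) we determine the order of the error caused by dependence, with matching upper and lower bounds; 4) we obtain limit laws for growing $n$, including partial correlation screening with $n$ comparable to $p$.

The earlier proofs use the Chen--Stein method with dependency neighborhoods, which a dense covariance does not supply. We instead resample a very small fraction of the Gaussian noise. Only boundedly many groups of variables can then produce a hub, and a second moment calculation shows that these groups are nearly independent. A resampling of this kind was used by Biskup and Louidor \cite{BL} for the extremes of the Gaussian free field.

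Section \ref{sec:frame} sets up the problem. Section \ref{sec:over} describes the results and Sec.~\ref{sec:main} states them formally. Examples follow in Sec.~\ref{sec:ex}. All proofs are in the Appendix.

\section{Hub screening framework}\label{sec:frame}

We observe $n\ge3$ independent Gaussian vectors in $\R^p$ with a common mean and a common nonsingular covariance, whose correlation matrix is $\Gamma=\Gamma_p$. Let $R$ be the sample correlation matrix. The sample partial correlation matrix $P$ is the Moore--Penrose inverse $R^\dagger$ rescaled to have unit diagonal. Neither matrix changes when the centered data are multiplied by a positive scalar, so all our results also hold for the vector-elliptical data of \cite{WRH}.

\subsection{The hub screening problem}

Fix $\delta\ge1$. For $\Phi\in\{R,P\}$ join $i\ne j$ when $|\Phi_{ij}|\ge\rho$, and let $N^\Phi$ be the number of vertices of degree at least $\delta$. Let $P_0=P_0(\rho,n)$ be the probability that two independent variables have $|R_{ij}|\ge\rho$. Throughout,
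\[
k=\delta+1,\quad m=n-1,\quad d=n-2,\quad r=\arccos\rho,\quad \xi=p\binom{p-1}{\delta}P_0^\delta .
\]
We measure dependence by the mean square correlation
\[
\eps=p^{-2}\|\Gamma\|_F^2=p^{-2}\sum_{i,j}\Gamma_{ij}^2 .
\]
Since $\tr\Gamma=p$, we have $(\|\Gamma\|/p)^2\le\eps\le\|\Gamma\|/p$, where $\|\cdot\|$ is the operator norm. Thus $\eps\to0$ exactly when the largest eigenvalue of $\Gamma$ is $o(p)$.

\subsection{Z-score representation}

Standardizing the variables and projecting away the sample mean gives an $m\times p$ matrix $G=[G_1,\dots,G_p]$ with i.i.d.\ $N(0,\Gamma)$ rows. The U-scores are $U_i=G_i/|G_i|$. With $\mathbb U=[U_1,\dots,U_p]$ we have $R=\mathbb U^T\mathbb U$ and, for $n<p$, $R^\dagger=\mathbb U^T(\mathbb U\mathbb U^T)^{-2}\mathbb U$ \cite[Lemma 1]{HR}.

Let $\M$ be the $d$-dimensional space of lines through the origin of $\R^m$, with angular distance $\angle$ and uniform probability measure $\sigma$. A nonzero vector also stands for the line it spans. Then
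\[
|R_{ij}|=\cos\angle(G_i,G_j),\qquad |P_{ij}|=\cos\angle(B^{-1}G_i,B^{-1}G_j),\qquad B=\frac mp\sum_{i=1}^pU_iU_i^T .
\]
Both graphs are therefore geometric graphs of radius $r$ on $\M$.

For $y\in\M^k$ let $h(y)=h_r(y)$ be the number of coordinates of $y$ that lie within distance $r$ of all the others. Define
\[
\lambda_\ell=\binom pk\sigma^k(h=\ell)\quad(1\le\ell\le k),\qquad \lambda=\sum_\ell\lambda_\ell .
\]
Then $\sum_\ell\ell\lambda_\ell=\xi$, so $\xi/k\le\lambda\le\xi$. Let $Q_t$ be the law of $\sum_\ell\ell\Poi(t\lambda_\ell)$, the Poisson variables being independent. The law $Q_1$ is the finite $p$ form of the compound Poisson limit of \cite{WRH}.

\section{Overview of results}\label{sec:over}

\subsection{Asymptotic p-values on hub discoveries}

The familywise error rate and the p-values of hub screening are computed from
\begin{equation}\label{eq:fwer}
\Pp(N^\Phi>0)\approx1-e^{-\lambda},
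\end{equation}
whose right side does not involve $\Gamma$. Proposition \ref{prop:mixed} shows that, for fixed $n$, the law of $N^\Phi$ is close to a mixture of the laws $Q_J$ over a random $J\ge1$. The variable $J$ is determined by the common factors in the data. Hence (\ref{eq:fwer}) never overstates the error rate asymptotically. By Corollary \ref{cor:iff}, it is correct precisely when $\eps\to0$.

\subsection{Accuracy of the approximation}

If the smallest eigenvalue of $\Gamma$ is bounded below, Prop.~\ref{prop:rate} gives
\[
c\eps-Cp^{-1/\delta}\le\Pp(N^\Phi>0)-(1-e^{-\lambda})\le C\eps+Cp^{-1/\delta}.
\]
The error is quadratic in the correlations, because rotation invariance cancels the linear terms. The bounds are the same for both graphs. In contrast to \cite[Prop.~1]{HR}, they contain no dependency coefficient and no term $(1-\rho)^{1/2}$.

\subsection{A phase transition in the sample size}

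When $n\to\infty$ the limit is Poisson, and for correlation screening the role of $\eps$ is played by $(n\rho)^2(\eps-1/p)$; see Prop.~\ref{prop:grow}. For independent variables and $n<p$, the two graphs obey the same limit law as long as $n=o(p/\sqrt{\log p})$. Beyond that point, partial correlation screening behaves like correlation screening with about
\[
n\,\frac{1-\gamma}{1-\gamma+\gamma^2},\qquad\gamma=m/p,
\]
samples; see Prop.~\ref{prop:eff}.

\section{Main theorems}\label{sec:main}

All limits are as $p\to\infty$. In Props.~\ref{prop:reg}--\ref{prop:rate} and Corollary \ref{cor:iff}, $n$ is fixed and $\rho=\rho_p$ is such that $\xi$ stays in a compact subset of $(0,\infty)$. This includes the scaling of \cite{HR,WRH}. We write $K_S$ for the principal submatrix of $K$ indexed by $S$.

\begin{definition}
The sequence $(\Gamma_p)$ is \emph{regular} if $\Gamma=L+K$, where $L$ and $K$ are positive semidefinite and
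\begin{itemize}
\item[(R1)] $\|K\|_F=o(p)$;
\item[(R2)] for a uniformly random set $S$ of $2k$ indices, the sequence $(\det K_S)^{-d/2}$ is uniformly integrable.
\end{itemize}
\end{definition}

Regularity follows from conditions on submatrices of size $2\delta+2$ alone.

\begin{proposition}\label{prop:reg}
Each of the following conditions implies regularity:
\[
{\rm(A)}\ \ \inf_p\min_{|S|=2k}\det\Gamma_S>0;\qquad\quad
{\rm(B)}\ \ \binom p{2k}^{-1}\sum_{|S|=2k}(\det\Gamma_S)^{-d/2}\to1 .
\]
Condition {\rm(A)} is equivalent to a uniform bound on the joint densities of all sets of $2k$ U-scores. Condition {\rm(B)} implies $\eps\to0$.
\end{proposition}

Thus (A) is the bounded density assumption of \cite{HR}, required only for $2k$ scores at a time. The limit theorems of \cite{WRH} assume, among other things, that the rows of $\Gamma$ have at most $\kappa$ nonzero entries and that $\mu\kappa/p\to0$, for a quantity $\mu\ge\max_{|S|=2k}(\det\Gamma_S)^{-m/2}$. The average in (B) is then $1+O(\mu\kappa/p)$, so their hypotheses imply (B).

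For a regular sequence write $G_i=w_i+\zeta_i$, where $w$ and $\zeta$ are independent matrices with i.i.d.\ $N(0,L)$ and $N(0,K)$ rows. Let $f_i$ be the conditional $\sigma$-density of the line of $G_i$ given $w$, and put
\[
\bar f=\frac1p\sum_if_i,\qquad \bar B=\E[B\mid w]=m\int uu^T\bar f(u)\,d\sigma(u).
\]
If $x\in\M$ has density $f$ and $A$ is invertible, then $A^{-1}x$ has density
\begin{equation}\label{eq:push}
f^A(y)=f(Ay)\,|\det A|\,|Ay|^{-m},\qquad|y|=1 .
\end{equation}
Define $J(f)=\int f^k\,d\sigma$, $J_R=J(\bar f)$ and $J_P=J(\bar f^{\bar B})$. By Jensen's inequality $J_R,J_P\ge1$.

\begin{proposition}\label{prop:mixed}
If $(\Gamma_p)$ is regular and $\Phi\in\{R,P\}$, then
\[
\E\,\dtv\big(\mathcal L(N^\Phi\mid w),\,Q_{J_\Phi}\big)\to0 .
\]
In particular $\Pp(N^\Phi>0)=1-\E e^{-\lambda J_\Phi}+o(1)$.
\end{proposition}

\begin{corollary}\label{cor:iff}
Let $(\Gamma_p)$ be regular, and assume $n\ge4$ if $\Phi=P$. The following are equivalent:
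\[
{\rm(a)}\ \|\Gamma\|=o(p);\qquad{\rm(b)}\ \dtv(\mathcal L(N^\Phi),Q_1)\to0;\qquad{\rm(c)}\ \Pp(N^\Phi>0)-(1-e^{-\lambda})\to0 .
\]
\end{corollary}

Some nondegeneracy is needed here. If $k$ variables are sufficiently close to being duplicates and the others are independent, then (a) holds but $\Pp(N^\Phi>0)\to1$.

The next proposition gives the rate. It places no restriction on the large eigenvalues of $\Gamma$.

\begin{proposition}\label{prop:rate}
Let $\Gamma\succeq c_0I$ with $c_0>0$. There are constants $c,C>0$, depending only on $n,\delta,c_0$ and the range of $\xi$, such that for $\Phi\in\{R,P\}$ and large $p$
\begin{align}
\dtv(\mathcal L(N^\Phi),Q_1)&\le C(\eps+p^{-1/\delta}),\label{eq:upper}\\
\Pp(N^\Phi>0)-(1-e^{-\lambda})&\ge c\eps-Cp^{-1/\delta},\label{eq:lower}
\end{align}
where in {\rm(\ref{eq:lower})} we assume $n\ge4$ if $\Phi=P$. The exponent $1/\delta$ in {\rm(\ref{eq:upper})} cannot be increased, even for $\Gamma=I$ and $\Phi=R$.
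\end{proposition}

We now let $n=n_p\to\infty$. As in \cite{HR}, put $\varphi=2$ if $\delta=1$ and $\varphi=1$ otherwise. For a fixed $\xi_0\in(0,\infty)$, the limit in question is
\begin{equation}\label{eq:poi}
N^\Phi/\varphi\Rightarrow\Poi(\xi_0/\varphi).
\end{equation}

\begin{proposition}\label{prop:grow}
Let $n\to\infty$ at any rate, $\xi\to\xi_0$, and $n\rho\max_{i\ne j}|\Gamma_{ij}|=O(1)$. Then {\rm(\ref{eq:poi})} holds for $\Phi=R$ if and only if $(n\rho)^2(\eps-1/p)\to0$. It holds for $\Phi=P$ if $n^4\eps\to0$.
\end{proposition}

\begin{proposition}\label{prop:eff}
Let $\Gamma=I$, $n\to\infty$ and $|n-p|/\log^3p\to\infty$. Put $\gamma=m/p$ and
\[
\nu=m\,\frac{1-\gamma}{1-\gamma+\gamma^2}\ \ \text{if }n<p,\qquad\quad\nu=m-p\ \ \text{if }n>p,
\]
and let $n^*$ be the integer nearest to $\nu+1$.
\begin{itemize}
\item[(a)] If $p\binom{p-1}\delta P_0(\rho,n^*)^\delta\to\xi_0$, then {\rm(\ref{eq:poi})} holds for $\Phi=P$.
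\item[(b)] If $n<p$ and instead $\xi\to\xi_0$, then {\rm(\ref{eq:poi})} holds for $\Phi=P$ if and only if $n=o(p/\sqrt{\log p})$.
\end{itemize}
\end{proposition}

\section{Examples}\label{sec:ex}

\subsection{Fixed sample size}

Let $n\ge4$. If the spectrum of $\Gamma$ lies in a fixed compact subset of $(0,\infty)$, then $\eps=O(1/p)$ and the error in (\ref{eq:fwer}) is $O(p^{-1/\delta})$ for both graphs. This covers the Markov chain $\Gamma_{ij}=a^{|i-j|}$, $0<|a|<1$, whose covariance has no zero entry.

If $\Gamma_{ij}=a_p\in[0,1/2]$ for all $i\ne j$, then (\ref{eq:fwer}) is asymptotically correct exactly when $a_p\to0$. Its error has order $a_p^2$ when $a_p\gg p^{-1/(2\delta)}$.

Suppose that $\kappa\gg p^{1-1/(2\delta)}$ variables have mutual correlation $1/2$ and the rest are independent. Then the error has exact order $(\kappa/p)^2$ for both graphs. The rate $\kappa/p$ stated for partial correlations in \cite[Cor.~1]{HR} is therefore not sharp. The rate $(\kappa/p)^{\delta+1}$ stated there for correlations fails for $\delta\ge2$, even with the compound Poisson parameter $\lambda$.

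\subsection{Effective sample size}

The gene expression example of \cite{HR} has $n=266$ and $p=24{,}481$, which gives $n^*=266$. The reduced set of $p=1{,}217$ genes mentioned there gives $n^*=251$.

\section{Conclusions}

For fixed $n\ge4$ and regular covariance, the validity of hub screening p-values is decided by the share of the total variance carried by the leading principal component of $\Gamma$. The pattern of zeros plays no role. Three questions remain open. We do not know the weakest nondegeneracy condition under which Corollary \ref{cor:iff} holds. We do not know whether the rate (\ref{eq:upper}) holds under (A) alone. Finally, Prop.~\ref{prop:eff} covers neither dependent variables nor the window $|n-p|=O(\log^3p)$.

\newpage
\section{Appendix}

Section \ref{sec:prelim} collects standard facts and four lemmas. Section \ref{sec:proofs} proves the results of Sec.~\ref{sec:main}.

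\subsection{Notation, Preliminaries and Definitions}\label{sec:prelim}

Constants $c,C>0$ may change from line to line, and $e_1,\dots,e_k$ are the coordinate vectors of $\R^k$. We use the following known results.

\begin{itemize}
\item[(F1)] (Le Cam; see \cite{BHJ}.) Let independent vectors take values in $\{0,e_1,\dots,e_k\}$ and be nonzero with probabilities $\pi_i$. Their sum is within $\sum\pi_i^2$ in total variation of the vector of independent Poisson variables with the same mean.

\item[(F2)] (Stein's method \cite[Ch.~10]{BHJ}.) The total variation distance between a random vector $Z\in\mathbb Z_+^k$ and independent Poisson variables with means $\Lambda_\ell$ is at most
$\sum_\ell\sup_{|\phi|\le1}|\Lambda_\ell\E\phi(Z)-\E Z_\ell\phi(Z-e_\ell)|$.

\item[(F3)] (Mehler's formula.) Let $g,g'$ be jointly Gaussian standard vectors with $\E gg'^T=aI$. For centered, square integrable, Hilbert space valued functions $\phi,\psi$ with Hermite components $\phi_j,\psi_j$, we have $\E\langle\phi(g),\psi(g')\rangle=\sum_{j\ge1}a^j\langle\phi_j,\psi_j\rangle$. This is at most $|a|\|\phi\|_2\|\psi\|_2$, and at most $a^2\|\phi\|_2\|\psi\|_2$ if $\phi$ is even.

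\item[(F4)] (Hanson--Wright \cite{HW}.) For a standard Gaussian vector $g$, $|g^TAg-\tr A|\le C(\|A\|_F\sqrt t+\|A\|t)$ with probability at least $1-2e^{-t}$.

\item[(F5)] (\cite{RV}.) For $m\le p$, the smallest singular value of a standard Gaussian $m\times p$ matrix exceeds $t(\sqrt p-\sqrt{m-1})$ with probability at least $1-(Ct)^{p-m+1}-e^{-cp}$.
\end{itemize}

Apply (F3) to $\phi(g)=gg^T/|g|^2-I/m$. This function is even, and its second Hermite component is nonzero because $\E[g_1^2g_2^2/|g|^2]>0$. Hence
\begin{equation}\label{eq:B}
c_m\eps\le\E\|B-I\|_F^2\le m^2\eps .
\end{equation}
Write $\cond(A)=\|A\|\|A^{-1}\|$. Differentiating $u\mapsto Au/|Au|$ shows that
\begin{equation}\label{eq:lip}
\cond(A)^{-1}\angle(x,y)\le\angle(Ax,Ay)\le\cond(A)\angle(x,y).
\end{equation}

Until the proof of Prop.~\ref{prop:grow}, $n$ is fixed. The probability $P_0$ is proportional to $\int_0^r\sin^{d-1}t\,dt$, so $r^d\asymp P_0\asymp p^{-k/\delta}$. Consequently
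\begin{align}
p^j\sigma^j(\diam\le ar)&\le C_{a,j}\,p^{(k-j)/\delta},\label{eq:vol}\\
\sigma^k(h_{r(1+s)}\ne h_{r(1-s)})&\le Csp^{-k}\qquad(0<s<1/2).\label{eq:bdry}
\end{align}
The second bound holds because $h_r$ is integer valued, increases with $r$, and has integral $kP_0^\delta$. We also use $\dtv(Q_t,Q_{t'})\le\lambda|t-t'|$. If no vertex has degree above $\delta$, the hub count equals the sum of $h$ over all sets of $k$ vertices. Finally, $K_{ii}\le1$ implies that $\det K_S$ decreases as $S$ grows, so (R2) also holds for sets of any size $j\le2k$.

\begin{lemma}\label{lem:dens}
Let $|S|\le2k$. Given $w$, the lines of $G_S=(G_i)_{i\in S}$ have a joint density bounded by $CM_S$, where
\[
M_S=(\det K_S)^{-d/2}\prod_{i\in S}(1+|w_i|)^d .
\]
Their unconditional density is at least $c(\det\Gamma_S)^{-d/2}$ at points where all the lines coincide.
\end{lemma}

\begin{proof}
Fix unit vectors $y_i$, $i\in S$. A random choice shows that some unit vector $e$ has $|e^Ty_i|\ge c$ for all $i$. Write $G_i=t_i(e+z_i)$ with $z_i\perp e$. The $t_i$ are independent of the components of $G_S$ orthogonal to $e$. So, given $(t_i)$, the vector $(z_i)$ is Gaussian with density at most $C(\det K_S)^{-d/2}\prod|t_i|^d$. Now average over $(t_i)$ and note that the chart $z$ has bounded Jacobian at each $y_i$. For the second claim take $K=\Gamma$, $w=0$ and $y_i=e$. The Gaussian density is then evaluated at its mode, and $\E\prod|t_i|^d\ge\exp(d\sum\E\log|t_i|)\ge c$.
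\end{proof}

The next lemma shows that $J$ detects any anisotropy of $\bar B$, even after the transformation that defines partial correlations.

\begin{lemma}\label{lem:iso}
Let $f$ be a probability density on $\M$ and $A=m\int uu^Tf\,d\sigma$. Then $J(f)-1\ge c\|A-I\|^2$. If $m\ge3$ and $\|A^{-1}\|\le b$, then also $J(f^A)-1\ge c_b\|A-I\|^2$.
\end{lemma}

\begin{proof}
For any probability density, Jensen's inequality gives $J(f)\ge(\int f^2)^\delta\ge1+\|f-1\|_1^2$. The first claim follows, since $\|A-I\|\le m\|f-1\|_1$.

Let $\Theta=m\int Ayy^TA\,|Ay|^{-2}d\sigma(y)$. The same integral against $f^A\,d\sigma$ equals $A$, so $\|\Theta-A\|\le m\|f^A-1\|_1$. It remains to prove that $\|\Theta-A\|\ge c_b\|A-I\|$. Take $A$ diagonal, with entries $a_1\ge\dots\ge a_m$. Representing $y$ by a standard Gaussian vector and using $1/x=\frac12\int_0^\infty e^{-sx/2}ds$, we get
\[
\Theta_{ii}=\frac m2\int_0^\infty\frac{a_i^2}{1+sa_i^2}\prod_j(1+sa_j^2)^{-1/2}ds .
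\]
With $\omega(s)=\prod_{1<j<m}(1+sa_j^2)^{-1/2}$ this gives
\[
\frac{\Theta_{11}}{a_1}-\frac{\Theta_{mm}}{a_m}=\frac m2(a_1-a_m)\int_0^\infty\frac{(1-sa_1a_m)\,\omega(s)}{[(1+sa_1^2)(1+sa_m^2)]^{3/2}}\,ds .
\]
If $\omega$ were constant the last integral would vanish, by the substitution $s\mapsto1/(sa_1^2a_m^2)$. For $m\ge3$, $\omega$ is strictly decreasing. Subtracting the constant $\omega(1/(a_1a_m))$ from $\omega$ then shows that the integral is positive. By continuity it is at least $c_b$ when all $a_j\in[1/b,m]$. The left side is at most $2b\|\Theta-A\|$, and $a_1-a_m\ge\|A-I\|$ because $\tr A=m$.
\end{proof}

For a set $V$ of indices, let $N_V^A$ be the hub count of the graph on $V$ that joins $i$ and $j$ when $\angle(A^{-1}G_i,A^{-1}G_j)\le r$. Put $f_V=p^{-1}\sum_{i\in V}f_i$. We omit $V$ from $N_V^A$ when it contains all indices. The following lemma is the main step.

\begin{lemma}\label{lem:main}
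Assume {\rm(R1)} and {\rm(R2)}, and fix $b\ge1$. Then $\dtv(\mathcal L(N_V^A),Q_{J(f_V^A)})\to0$ uniformly over deterministic $w,V,A$ such that $\cond(A)\le b$, and $|w_i|\le b$ and $K_{ii}\ge1/b$ for all $i\in V$.
\end{lemma}

\begin{proof}
All index sets in this proof are subsets of $V$. Choose $\eta\to0$ with $\|K\|_F=o(\eta p)$. Call $T$ \emph{good} if $|K_{ij}|\le\eta$ for all distinct $i,j\in T$. Only $o(p^j)$ sets of size $j$ are not good. So (R2) gives, for $j\le2k$,
\begin{equation}\label{eq:ui}
\sum_{|T|=j}M_T=O(p^j),\qquad\sum_{|T|=j,\ T\text{ not good}}M_T=o(p^j).
\end{equation}
Fix a large $\tau$ and put $s=\tau r$. With independent copies $\zeta',\zeta'',\zeta'''$ of $\zeta$, realize
\[
G'=w+\zeta',\qquad G=w+\sqrt{1-s^2}\,\zeta'+s\zeta'',\qquad\tilde G=w+\sqrt{1-s^2}\,\zeta'+s\zeta''' .
\]
These three matrices have the same law, and $G,\tilde G$ are i.i.d.\ given $G'$. Below, $S$ and $S'$ have size $k$. Let $I_{S\ell}=1\{h(A^{-1}G_S)=\ell\}$ and $I_S=\sum_{\ell\ge1}I_{S\ell}$, and define $\tilde I_{S\ell},\tilde I_S$ from $\tilde G$. By (\ref{eq:lip}), $I_S=1$ implies that $G_S$ has angular diameter at most $2br$. Define the family of \emph{candidates}
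\[
\mathcal C=\{S:\diam G'_S\le\tau^2r\}.
\]
Call a quantity \emph{negligible} if it vanishes when we take $\limsup_{p\to\infty}$ of its absolute value and then let $\tau\to\infty$.

{\it Step 1: the candidates.} Lemma \ref{lem:dens}, (\ref{eq:vol}) and (\ref{eq:ui}) give $\E|\mathcal C|=O_\tau(1)$. They also show that the expected number of each of the following is $o(1)$: pairs of distinct overlapping candidates; candidates that are not good; disjoint pairs of candidates whose union is not good. So, with probability $1-o(1)$,
\begin{equation}\label{eq:cand}
\text{the candidates are disjoint, their union is good, and }|\mathcal C|\le\eta^{-1/2}.
\end{equation}

{\it Step 2: the sums $\sum_S\Pp(I_S=1,S\notin\mathcal C)$ and $\sum_S\E I_S\tilde I_S$ are negligible.} Sets that are not good contribute $o(1)$. For good $S$, the Lebesgue density of $G_S$ is at most $C\exp(-c\sum|g_i|^2)$. Put $a=\sqrt\tau$. By polar coordinates and (\ref{eq:vol}), outcomes with $|G_i|\notin[1/a,a]$ for some $i\in S$ make a negligible contribution. Condition on any other value of $G$ with $I_S=1$. Gaussian regression on $G$ gives, for $i\in S$,
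\[
G_i'=G_i+s\zeta_i^*+O_\tau(s^2),\qquad\tilde G_i=G_i+s\sqrt{2-s^2}\,\zeta_i^{**}+O_\tau(s^2).
\]
Here each of $\zeta^*,\zeta^{**}$ is a copy of $\zeta$ independent of $G$, and the remainders are functions of $G$.

The event $S\notin\mathcal C$ forces $\max_{i\in S}|\zeta_i^*|\ge c\tau/a$, which has negligible probability. Next fix distinct $i,j\in S$. We have $|\tilde G_j|\le2a$ with probability $1-o(1)$. In that case $\tilde I_S=1$ forces $\tilde G_j$ to lie within distance $4abr$ of the line of $\tilde G_i$. Given $G$ and $\tilde G_i$, the vector $\tilde G_j$ is isotropic Gaussian with variance at least $cs^2$. So this event has probability at most $C(a/\tau)^d$, which is negligible. The claim follows because $\sum_S\E I_S=O(1)$.

{\it Step 3: the conditional means concentrate.} Put
\[
\pi_{S\ell}=1\{S\in\mathcal C\}\,\E[I_{S\ell}\mid G'],\qquad\Pi_\ell=\sum_S\pi_{S\ell},\qquad\mu_\ell=\lambda_\ell J(f_V^A).
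\]
The joint density of the lines is a continuous function of the lines, the means and the nonsingular covariance. For good $S$ it therefore equals $\prod_{i\in S}f_i+o(1)$ uniformly. The $f_i$, $i\in V$, are uniformly bounded and Lipschitz. Under $\sigma^k(\cdot\mid h=\ell)$ each coordinate is uniform, and all coordinates lie within $2r$ of each other. With (\ref{eq:ui}) this gives
\[
\sum_S\E I_{S\ell}=\binom pk\int_{h=\ell}\prod_{j=1}^kf_V^A(y_j)\,d\sigma^k+o(1)=\mu_\ell+o(1).
\]
For disjoint $S,S'$, the rows of $(G_S,\tilde G_{S'})$ have covariance
\[
(1-s^2)K_{S\cup S'}+s^2(K_S\oplus K_{S'})\succeq\tfrac12K_{S\cup S'}.
\]
The same argument thus gives $\sum_{S\cap S'=\emptyset}\E I_{S\ell}\tilde I_{S'\ell}=\mu_\ell^2+o(1)$.

By Step 2, $\E\Pi_\ell-\mu_\ell$ is negligible. In $\E\Pi_\ell^2$, distinct overlapping pairs contribute $o(1)$ by Step 1. For equal or disjoint pairs use $\E\pi_{S\ell}\pi_{S'\ell}\le\E I_{S\ell}\tilde I_{S'\ell}$. It follows that $\E\Pi_\ell^2$ is at most $\mu_\ell^2$ plus a negligible term. Hence $\E(\Pi_\ell-\mu_\ell)^2$ is negligible.

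{\it Step 4: Poisson approximation.} Condition on a value of $G'$ satisfying (\ref{eq:cand}). On the union of the candidates, $K$ differs from $\bigoplus_{S\in\mathcal C}K_S$ by at most $k\eta^{1/2}$ in Frobenius norm. The latter matrix has smallest eigenvalue at least $1/(2b)$. By Pinsker's inequality for Gaussian laws, the blocks $\zeta''_S$, $S\in\mathcal C$, are within $o(1)$ in total variation of independent blocks with the same marginals. By (F1), the vector $(\sum_{S\in\mathcal C}I_{S\ell})_\ell$ is then within $\sum_S(\sum_\ell\pi_{S\ell})^2+o(1)$ of independent Poisson variables with means $\Pi_\ell$. The expectation of this error is negligible by Step 2.

Step 3 lets us replace $\Pi_\ell$ by $\mu_\ell$, and Step 2 lets us restore the sets $S\notin\mathcal C$. Finally, $N_V^A=\sum_{S,\ell}\ell I_{S\ell}$ unless some $k+1$ lines have diameter at most $2br$. That event has probability $O(p^{-1/\delta})$. The distance in the lemma is therefore negligible, and it does not depend on $\tau$.
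\end{proof}

\subsection{Proofs of theorems}\label{sec:proofs}

\begin{proof}[Proof of Prop.~\ref{prop:reg}]
The statement about densities is Lemma \ref{lem:dens} with $L=0$. Under (B), the variables $(\det\Gamma_S)^{-d/2}\ge1$ tend to $1$ in $L^1$, so they are uniformly integrable. Since $\det\Gamma_S\le1-\Gamma_{ij}^2$ for distinct $i,j\in S$, we also get $\eps\to0$. Thus we may take $L=0$.

Under (A), fix $c>0$ with $\Gamma_S\succeq cI$ for all $|S|\le2k$. Put $\alpha=(\log p)^{-1/2}$ and $\beta=1/\log\log p$. Split $\Gamma=L^0+K^0$ spectrally, with $L^0$ carrying the eigenvalues above $\alpha p$. Then $L^0$ has rank at most $1/\alpha$, and $\|K^0\|_F^2\le\alpha p^2$. Take
\[
K=K^0+\beta L^0,\qquad L=(1-\beta)L^0 .
\]
Since $\|K\|_F^2\le(\alpha+\beta^2)p^2$, (R1) holds.

Write $L^0$ as the Gram matrix of vectors $v_i$ in a unit ball of dimension at most $1/\alpha$. If $i\ne j$ and $K^0_{ii},K^0_{jj}<c/4$, then $|v_i-v_j|^2\ge2-2\Gamma_{ij}-c\ge c$. By a volume bound, at most $(1+2/\sqrt c)^{1/\alpha}=p^{o(1)}$ indices have $K^0_{ii}<c/4$. Also, only a fraction $O(\alpha)$ of the pairs have $|K^0_{ij}|>c/(16k)$. Hence $K_S\succeq K^0_S\succeq(c/8)I$ for all but a fraction $O(\alpha)$ of the sets $S$ of size $2k$. The remaining sets satisfy $K_S\succeq\beta\Gamma_S\succeq\beta cI$. They contribute $O(\alpha\beta^{-kd})=o(1)$ to the mean of $(\det K_S)^{-d/2}$, which proves (R2).
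\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:mixed}]
Let $V=\{i:|w_i|\le b,\ K_{ii}\ge1/b\}$. Write $o_b(1)$ for a quantity that tends to zero as $b\to\infty$, uniformly in $p$. By (R2) and $L_{ii}\le1$, we have $\E|V^c|/p=o_b(1)$. By Cauchy--Schwarz and (R2),
\begin{equation}\label{eq:trunc}
p^{-k}\sum_{|S|=k}\E[M_S;S\not\subset V]\le Cp^{-k}\sum_{|S|=k}(\det K_S)^{-d/2}\,\Pp(S\not\subset V)^{1/2}=o_b(1).
\end{equation}
Lemma \ref{lem:dens} shows that $\|\bar f\|_\infty$ is tight. Since $f_i\ge c_b$ for $i\in V$, $\|\bar B^{-1}\|$ is tight as well.

Let $A$ be $I$ or $\bar B$, and restrict to the event $\{\cond(A)\le a,\ \|\bar f\|_\infty\le a\}$, which depends only on $w$. There $|J(\bar f^A)-J(f_V^A)|\le C_a|V^c|/p$. Moreover, $N^A\ne N_V^A$ requires a set $S\not\subset V$ of size $k$ with $\diam G_S\le2ar$. By (\ref{eq:trunc}) this has probability at most $C_ao_b(1)$. Apply Lemma \ref{lem:main} conditionally on $w$, and let $p$, then $b$, then $a$ tend to infinity. We obtain
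\begin{equation}\label{eq:frozen}
\E\,\dtv\big(\mathcal L(N^A\mid w),Q_{J(\bar f^A)}\big)\to0 .
\end{equation}
With $A=I$ this is the claim for $R$.

For $P$, apply (F3) conditionally on $w$. Together with (R1) and (R2) it gives
\begin{equation}\label{eq:BB}
\E\|B-\bar B\|_F^2\le\frac{m^2}{p^2}\sum_{i,j}\frac{|K_{ij}|}{\sqrt{K_{ii}K_{jj}}}\to0 .
\end{equation}
So there is a sequence $s\to0$ such that $\cond(B^{-1}\bar B)\le1+s$ with probability $1-o(1)$. On that event, by (\ref{eq:lip}), both $N^P$ and $N^{\bar B}$ lie between the counts $N_-\le N_+$ obtained by evaluating $N^{\bar B}$ at the radii $r(1\mp s)$. By (\ref{eq:frozen}) and (\ref{eq:bdry}), the laws of $N_-$ and $N_+$ are tight and differ by $o(1)$. Since
\[
\Pp(N_-\le j<N_+)=\Pp(N_-\le j)-\Pp(N_+\le j)\to0
\]
for every $j$, we get $\Pp(N_-\ne N_+)\to0$. Thus $\Pp(N^P\ne N^{\bar B})\to0$, and (\ref{eq:frozen}) completes the proof.
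\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:iff}]
Assume (a), that is, $\eps\to0$. Since $\det\Gamma_S\ge\det K_S$, the decomposition with $L=0$ also satisfies (R1) and (R2). For it $\bar f=1$ and $\bar B=I$, so Prop.~\ref{prop:mixed} gives (b). Clearly (b) implies (c).

Assume (c). Since $J_\Phi\ge1$, Prop.~\ref{prop:mixed} forces $J_\Phi\to1$ in probability. Lemma \ref{lem:iso} and the tightness of $\|\bar B^{-1}\|$ give $\bar B\to I$, and then (\ref{eq:BB}) gives $B\to I$, both in probability. As $B$ is bounded, (\ref{eq:B}) yields $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:rate}]
We may assume $c_0\le1/2$. Take $K=c_0I$, so that the $G_i$ are independent given $w$. We treat $\Phi=P$. For $\Phi=R$, replace the matrices $B$, $B_T$ and $\bar B$ by $I$ in Steps 2 and 3.

{\it Step 1: the conditional densities.} We have $f_i=F(w_i)$, where
\[
F(v)(u)=C\int_{\R}|x|^d\,e^{-|xu-v|^2/(2c_0)}\,dx .
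\]
The map $F$ is even, $\E F(w_i)=1$, and $\|F(v)\|_{C^j}\le C_j(1+|v|)^{d+j}$. For $i\ne j$ the correlation of $w_i$ and $w_j$ is $\Gamma_{ij}/(1-c_0)$. Applying (F3) in a Sobolev space that embeds in $C^1(\M)$ gives
\begin{equation}\label{eq:sob}
\E\|\bar f-1\|_{C^1}^2\le C\eps .
\end{equation}
Let $\Omega_t=\{p^{-1}\sum(1+|w_i|)^{2d+2}\le t\}$. By (F3) and Chebyshev's inequality,
\begin{equation}\label{eq:Omega}
\Pp(\Omega_t^c)\le C\eps/t^2\qquad\text{for all large }t .
\end{equation}
Put $M_i=(1+|w_i|)^d$, so that $M_S\asymp\prod_{i\in S}M_i$. On $\Omega_t$ we have $\sum M_i^2\le tp$, $\|\bar f\|_{C^2}\le C_t$ and $\bar B\succeq c_tI$.

{\it Step 2: conditional Poisson approximation.} Fix $w\in\Omega_t$. In this step probabilities are conditional on $w$, and constants may depend on $t$. For $|T|\le2k$, let $B_T$ be $B$ with the terms $U_iU_i^T$, $i\in T$, replaced by their means. Then $B_T$ is independent of $G_T$, and $\|B_T-B\|\le C/p$.

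Let $\mathcal K$ be the Frobenius ball of symmetric matrices with center $\bar B$ and radius $c_t/2$. By Hoeffding's inequality, $B$ and all the $B_T$ lie in $\mathcal K$ except with probability $Ce^{-cp}$. We replace them by their projections onto $\mathcal K$. This preserves the two properties above and introduces only exponentially small errors.

Let $Z_\ell$ count the sets $S$ of size $k$ with $h(B^{-1}G_S)=\ell$. Let $Z^T$ be the vector of the same counts computed with $B_T$ and with only the sets disjoint from $T$. It is independent of $G_T$. We use two kinds of events.
\begin{itemize}
\item $D_S=\{\diam G_S\le Cr\}$, with $C$ so large that $h(A^{-1}G_S)=0$ off $D_S$ for all $A\in\mathcal K$. We have $\Pp(D_S)\le CM_Sp^{-k}$.
\item For $S\cap T=\emptyset$, $H_{S,T}$ is the event that $h(A^{-1}G_S)$ is not constant over $\|A-B_{S\cup T}\|\le C/p$. It is independent of $G_T$. Conditioning on $B_{S\cup T}$ and using (\ref{eq:lip}) and (\ref{eq:bdry}) gives $\Pp(H_{S,T})\le CM_Sp^{-k-1}$.
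\end{itemize}
If $Z\ne Z^T$, then $D_S$ occurs for some $S$ meeting $T$, or $H_{S,T}$ occurs for some $S$ disjoint from $T$. So for $1\le|T|\le k$,
\begin{equation}\label{eq:infl}
\Pp(Z\ne Z^T)\le\frac Cp\sum_{i\in T}M_i .
\end{equation}

Let $|\phi|\le1$. The variables
\[
1\{h(B^{-1}G_S)=\ell\}\,\phi(Z-e_\ell)\qquad\text{and}\qquad1\{h(B_S^{-1}G_S)=\ell\}\,\phi(Z^S)
\]
agree unless one of the following occurs: $H_{S,\emptyset}$; $D_S\cap H_{S',S}$ with $S'$ disjoint from $S$; or $D_S\cap D_{S'}$ with $S'\ne S$ meeting $S$. Summed over $S$ and $S'$, the probabilities of these events are $O(1/p)$, $O(1/p)$ and $O(p^{-1/\delta})$, respectively. With $\pi_S(A)=\Pp(h(A^{-1}G_S)=\ell)$, independence therefore gives
\[
\E Z_\ell\phi(Z-e_\ell)=\sum_S\E[\pi_S(B_S)\phi(Z^S)]+O(p^{-1/\delta}).
\]
We have $\pi_S\le CM_Sp^{-k}$ on $\mathcal K$, and $|\pi_S(B_S)-\pi_S(B)|\le CM_Sp^{-k-1}$ by (\ref{eq:bdry}). By (\ref{eq:infl}) and $\sum M_i^2\le tp$, replacing $(B_S,Z^S)$ by $(B,Z)$ in the sum costs $O(1/p)$. Including tuples with repeated indices also costs $O(1/p)$, so
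\[
\sum_S\pi_S(A)=\Lambda_\ell(A)+O(1/p),\qquad\Lambda_\ell(A)=\binom pk\int_{h=\ell}\prod_{j=1}^k\bar f^A(y_j)\,d\sigma^k .
\]
Thus $\E Z_\ell\phi(Z-e_\ell)=\E[\Lambda_\ell(B)\phi(Z)]+O(p^{-1/\delta})$.

By (\ref{eq:push}), $\Lambda_\ell$ has bounded first and second derivatives on $\mathcal K$. Expand it about $\bar B$. The quadratic remainder contributes $O(\E\|B-\bar B\|^2)=O(1/p)$. For the linear term, (\ref{eq:infl}) gives, up to an exponentially small error,
\[
\E[(B-\bar B)\phi(Z)]=\frac mp\sum_i\E\big[(U_iU_i^T-\E U_iU_i^T)(\phi(Z)-\phi(Z^{\{i\}}))\big]=O(1/p).
\]
By (F2), $Z$ is within $O(p^{-1/\delta})$ of independent Poisson variables with means $\Lambda_\ell(\bar B)$. Also $N^P=\sum\ell Z_\ell$ except with probability $O(p^{-1/\delta})$, by (\ref{eq:vol}) with $j=k+1$.

{\it Step 3: the upper bound.} Put $\psi=\bar f^{\bar B}-1=(\bar f-1)^{\bar B}+(1^{\bar B}-1)$. Since $\|\bar B-I\|\le m\|\bar f-1\|_\infty$, on $\Omega_t$ we have $\|\psi\|_{C^1}\le C_t\|\bar f-1\|_{C^1}$. If $\lambda_\ell>0$, draw $y$ from $\sigma^k(\cdot\mid h=\ell)$. Each $y_j$ is uniform, so
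\[
\Lambda_\ell(\bar B)=\lambda_\ell\,\E_y\prod_j(1+\psi(y_j)),\qquad J_\Phi=\E_y(1+\psi(y_1))^k .
\]
The terms linear in $\psi$ vanish in both expressions. The $y_j$ lie within $2r$ of each other. Hence
\[
|\Lambda_\ell(\bar B)-\lambda_\ell J_\Phi|\le C_tr\|\psi\|_{C^1}^2,\qquad0\le J_\Phi-1\le C_t\|\psi\|_{C^1}^2 .
\]
With Step 2 and (\ref{eq:sob}) this gives $\E[J_\Phi-1;\Omega_t]\le C_t\eps$ and
\begin{equation}\label{eq:condrate}
\E\big[\dtv(\mathcal L(N^\Phi\mid w),Q_{J_\Phi});\Omega_t\big]\le C_t(p^{-1/\delta}+r\eps).
\end{equation}
Fixing $t$ and using (\ref{eq:Omega}) proves (\ref{eq:upper}).

{\it Step 4: the lower bound.} By (\ref{eq:B}) and conditional independence,
\[
\E\|\bar B-I\|_F^2=\E\|B-I\|_F^2-\E\|B-\bar B\|_F^2\ge c\eps-m^2/p .
\]
As $\bar B$ is bounded, (\ref{eq:Omega}) provides a $t_0$ with $\E[\|\bar B-I\|_F^2;\Omega_{t_0}]\ge c\eps/2-m^2/p$. On $\Omega_{t_0}$ both $J_\Phi$ and $\|\bar B^{-1}\|$ are bounded. So Lemma \ref{lem:iso} gives
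\[
\E[e^{-\lambda}-e^{-\lambda J_\Phi};\Omega_{t_0}]\ge c_1\eps-C/p,\qquad c_1>0 .
\]
The integrand is nonnegative, so the same bound holds on $\Omega_t$ for every $t\ge t_0$. By (\ref{eq:Omega}) and (\ref{eq:condrate}),
\[
\Pp(N^\Phi>0)-(1-e^{-\lambda})\ge(c_1-Ct^{-2}-C_tr)\eps-C_tp^{-1/\delta}.
\]
Taking $t$ large, and then $p$ large, proves (\ref{eq:lower}).

{\it Step 5: the exponent.} Let $\Gamma=I$ and $\Phi=R$. The degree $X$ of a vertex is binomial with parameters $p-1$ and $P_0$. Hence
\[
\xi-\E N^R=p\,\E\Big[\binom X\delta-1\{X\ge\delta\}\Big]\ge p\,\Pp(X=\delta+1)\ge cp^{-1/\delta},
\]
while $Q_1$ has mean $\xi$. The edges of any forest are present independently, each with probability $P_0$. In a moment of the number of stars with $\delta$ edges, a connected union of stars on $j\ge k$ vertices therefore contributes a factor $O(p^jP_0^{j-1})=O(1)$. So all moments of $N^R$ are bounded, as are those of $Q_1$. H\"older's inequality under an optimal coupling now gives $cp^{-1/\delta}\le C_q\,\dtv(\mathcal L(N^R),Q_1)^{1-1/q}$ for every $q>1$.
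\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:grow}]
From now on constants do not depend on $n$. Write $\Pp_I,\E_I$ for the model $\Gamma=I$. Under it $\sqrt mR_{12}$ is asymptotically standard normal, so $P_0\to0$ implies $m\rho^2\to\infty$.

{\it Step 1: triangles are rare.} Under $\Pp_I$, the variable $\operatorname{artanh}|R_{12}|$ has density proportional to $\cosh^{1-m}z$. Beyond $\operatorname{artanh}\rho$, its logarithmic derivative is at most $-(m-1)\rho$. So, given $|R_{12}|,|R_{13}|\ge\rho$, both magnitudes are at most $\rho+(1-\rho^2)O_{\Pp}(1/(m\rho))$. The components of $U_2$ and $U_3$ orthogonal to $U_1$ have independent uniform directions. Therefore
\[
|R_{23}|\le\rho^2+(1-\rho^2)O_{\Pp}\big((m\rho)^{-1}+m^{-1/2}\big)=\rho^2+o_{\Pp}(\rho-\rho^2).
\]
Hence the conditional probability of $|R_{23}|\ge\rho$ tends to zero.

{\it Step 2: change of measure.} Let $F$ be a forest with $e\ge1$ edges on an index set $S$ of fixed size. Let $\mathcal E_F$ be the event that all its edges are present, so that $\Pp_I(\mathcal E_F)=P_0^e$. Put $b=\max_{i\ne j}|\Gamma_{ij}|$, and note that $mb^2\to0$. Expanding $\Gamma_S^{-1}$ and $\log\det\Gamma_S$ shows that the likelihood ratio $\Upsilon$ of $G_S$ with respect to $\Pp_I$ satisfies
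\[
|\log\Upsilon-X|\le C\Big(mb^2+b\sum_{i\in S}\big||G_i|^2-m\big|\Big),\qquad X=m\sum_{i<j\text{ in }S}\Gamma_{ij}R_{ij}.
\]
Under $\Pp_I$ the right side of this inequality is independent of the U-scores, and each of its exponential moments tends to $1$.

The density of $|R_{ij}|$ under $\Pp_I$ is log-concave, and hence so is its tail function. Thus $\Pp_I(|R_{ij}|\ge t\rho\mid\mathcal E_F)\le P_0^{t-e}$ for $t\ge1$. Since $|X|\le C\sum_{i<j}|R_{ij}|/\rho$, each exponential moment of $|X|$ given $\mathcal E_F$ is bounded. It follows that, uniformly in $S$,
\begin{equation}\label{eq:LR}
\E_I[\Upsilon^2\mid\mathcal E_F]\le C,\qquad\Pp(\mathcal E_F)=P_0^e\big(\E_I[e^X\mid\mathcal E_F]+o(1)\big).
\end{equation}

Now place $F$ on uniformly random distinct indices. Let $\E_F$ average over this choice and over $\Pp_I(\cdot\mid\mathcal E_F)$. The sign changes $G_i\mapsto-G_i$ preserve $\mathcal E_F$, so the $R_{ij}$, $i<j$, are conditionally centered and orthogonal. Their conditional second moments are $O(\rho^2)$, and are at least $\rho^2$ on the edges of $F$. Hence $\E_FX=0$ and $\E_FX^2\asymp(n\rho)^2(\eps-1/p)$. Since $\E_Fe^X-1=\E_F(e^X-1-X)$ and the exponential moments are bounded,
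\begin{equation}\label{eq:equiv}
\E_Fe^X\to1\iff(n\rho)^2(\eps-1/p)\to0 .
\end{equation}

{\it Step 3: moments.} Let $Y$ be the number of subgraphs that are stars with $\delta$ edges. Its $q$th factorial moment is a sum over $q$-tuples of distinct stars. Bound each term by applying (\ref{eq:LR}) to a spanning forest of the union. A component with $j$ vertices contributes a factor $O(p^jP_0^{j-1})=O(p^{(k-j)/\delta})$, which is $o(1)$ for $j>k$. A component with $k$ vertices that contains two distinct stars contains a star together with an edge between two of its leaves. It gains a factor $o(1)$ by Step 1, (\ref{eq:LR}) and Cauchy--Schwarz. So the factorial moment equals
\[
(\xi/\varphi)^q\,\E_Fe^X+o(1),
\]
where $F$ consists of $q$ disjoint stars. If the conditions in (\ref{eq:equiv}) hold, then $Y\Rightarrow\Poi(\xi_0/\varphi)$. Conversely, the moments of $Y$ are bounded, so this convergence implies $\E Y\to\xi_0/\varphi$, which is the left condition in (\ref{eq:equiv}) for $q=1$. Finally, $N^R=\varphi Y$ unless some degree exceeds $\delta$, which has probability $O(p^{-1/\delta})$.

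{\it Step 4: partial correlations.} If $n^4\eps\to0$, then (\ref{eq:B}) provides $s=o(1/m)$ such that $\cond(B)\le1+s$ with probability $1-o(1)$. On that event $N^P$ lies between the values of $N^R$ at the radii $r(1+s)^{\mp1}$. Multiplying $r$ by $a\ge1$ multiplies $P_0$ by at most $a^d$. So at both radii $\xi\to\xi_0$, and the threshold is $\rho+o(1/m)\sim\rho$. By Step 3 both counts satisfy (\ref{eq:poi}), and hence so does $N^P$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:eff}]
We may argue along subsequences. If $m\le p^{1/5}$, then $m-\nu\to0$, so $n^*=n$ and both parts follow from Prop.~\ref{prop:grow}. Otherwise $\nu/\log^3p\to\infty$. Put $\theta=\sqrt{(\log p)/\nu}$. In this proof a random $O(\cdot)$ bound holds with probability at least $1-p^{-D}$ for each fixed $D$, with a constant depending on $D$. We will show that for every fixed $v$ there are i.i.d.\ standard normal variables $Z_{ij}$ with
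\begin{equation}\label{eq:couple}
\sqrt\nu\,P_{ij}=Z_{ij}+O(\nu^{-1/2}\log p),\qquad1\le i<j\le v .
\end{equation}
In Steps 1 and 2 we assume $n<p$ and put $\beta=1-\gamma$, so that $\nu\asymp m\beta$.

{\it Step 1: inverse moments.} Let $pW$ be a standard Wishart matrix of dimension $m-O(1)$ with $p-O(1)$ degrees of freedom. By (F5), $\|W^{-1}\|=O(\beta^{-2})$. We claim that $m^{-1}\tr W^{-j}=a_j(1+O(\theta))$ for $j\le4$, where the $a_j$ are the inverse moments of the Marchenko--Pastur law:
\[
a_1=\beta^{-1},\quad a_2=\beta^{-3},\quad a_3=(1+\gamma)\beta^{-5},\quad a_4=(1+3\gamma+\gamma^2)\beta^{-7}.
\]
Let $W_0$ be $W$ without its first row and column. Block inversion gives $W^{-1}=\alpha yy^T+(0\oplus W_0^{-1})$. Here $p/\alpha$ is chi-square with $p-m+O(1)$ degrees of freedom, and $y=(1,(pW_0)^{-1/2}z)$ with $z$ standard Gaussian and independent of $W_0$. Put $t_l=1\{l=0\}+p^{-1}z^TW_0^{-l-1}z$. The $(1,1)$ entries of $W^{-1},\dots,W^{-4}$ are
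\[
\alpha,\qquad\alpha^2t_0,\qquad\alpha^3t_0^2+\alpha^2t_1,\qquad\alpha^4t_0^3+2\alpha^3t_0t_1+\alpha^2t_2 .
\]
We have $\alpha=\beta^{-1}(1+O(\theta))$. Argue by induction on $j$. The $j$th expression involves only $t_l$ with $l+1<j$. For these $l$, the claim for $W_0$ gives $\|W_0^{-l-1}\|/\tr W_0^{-l-1}=O(1/\nu)$. Then (F4) gives $t_l=(1\{l=0\}+\gamma a_{l+1})(1+O(\theta))$. Substitution shows that the $j$th expression is $a_j(1+O(\theta))$. All diagonal entries have the same law, so a union bound proves the claim.

Let $B_0=\gamma\sum_{i>v}U_iU_i^T$. Since $|G_i|^2=m(1+O(\theta))$ for all $i$, the eigenvalues of $B_0$ are within factors $1+O(\theta)$ of those of $p^{-1}\sum_{i>v}G_iG_i^T$. The norm and trace estimates therefore hold for $B_0$ too.

{\it Step 2: linearization.} Let $U=[U_1,\dots,U_v]$. By (F4) and polarization, $U^TB_0^{-j}U=a_j(I+\Delta_j)$ with $\Delta_j=O(\theta)$ for $j=1,2$. From $B=B_0+\gamma UU^T$ we get $B^{-1}U=B_0^{-1}U(I+\gamma U^TB_0^{-1}U)^{-1}$. Hence
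\[
U^TB^{-2}U=\beta^2a_2(I+\gamma\Delta_1)^{-1}(I+\Delta_2)(I+\gamma\Delta_1)^{-1}.
\]
Rescaling to unit diagonal gives, for $i\ne j$,
\[
P_{ij}=(\Delta_2-2\gamma\Delta_1)_{ij}+O(\theta^2)=m^{-1}G_i^THG_j+O(\theta^2),\qquad H=\frac{B_0^{-2}}{a_2}-2\gamma\frac{B_0^{-1}}{a_1}.
\]
By Step 1, $\|H\|=O(1/\beta)$ and
\[
\frac{\tr H^2}m=\frac{a_4}{a_2^2}-\frac{4\gamma a_3}{a_1a_2}+\frac{4\gamma^2a_2}{a_1^2}+O\Big(\frac\theta\beta\Big)=\frac{1-\gamma+\gamma^2+O(\theta)}\beta=\frac m\nu(1+O(\theta)).
\]
In particular $\|H^2\|/\tr H^2=O(1/\nu)$.

Reveal $B_0,G_1,G_2,\dots,G_v$ in turn. Given everything before $G_j$, the vector $(\sqrt\nu\,m^{-1}G_i^THG_j)_{i<j}$ is centered Gaussian. Its covariance is $(\nu m^{-2}G_i^TH^2G_l)_{i,l<j}$, which equals $I+O(\theta)$ by (F4). Multiplying the vector by the inverse square root of this covariance defines a standard normal vector $(Z_{ij})_{i<j}$ independent of the past. This changes each coordinate by $O(\theta\sqrt{\log p})$, which proves (\ref{eq:couple}).

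{\it Step 3: the case $n>p$.} Here $P$ is $(G^TG)^{-1}$ rescaled to unit diagonal. The leading $v\times v$ block of $(G^TG)^{-1}$ is the inverse of a standard Wishart matrix with $\nu+v$ degrees of freedom. So $P_{ij}=-g_i^Tg_j/\nu+O(\theta^2)$ for independent standard Gaussian vectors $g_i\in\R^{\nu+v}$. The last paragraph of Step 2 again gives (\ref{eq:couple}).

{\it Step 4: conclusion.} The error in (\ref{eq:couple}) is $o((\log p)^{-1/2})$. Such a shift changes a Gaussian tail at any level $O(\sqrt{\log p})$ by a factor $1+o(1)$. The same coupling holds for the sample correlation of two independent variables with $n^*$ samples. Under the hypothesis of (a) it follows that $\rho\sqrt\nu=O(\sqrt{\log p})$ and $P_0(\rho,n^*)\sim\Pp(|Z_{12}|\ge\rho\sqrt\nu)$. Taking $D$ large, we conclude that any fixed graph with $e$ edges is present in the partial correlation graph with probability $(1+o(1))P_0(\rho,n^*)^e$. The moment calculation in Step 3 of the previous proof now gives (a).

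For (b), we have $m\rho^2\asymp\log p$ and $m-\nu\asymp m\gamma^2$. The same tail estimates give
\[
\frac{P_0(\rho,n^*)}{P_0(\rho,n)}\sim\frac{\Pp(|Z_{12}|\ge\rho\sqrt\nu)}{\Pp(|Z_{12}|\ge\rho\sqrt m)} .
\]
The right side is at least $1$, and it tends to $1$ exactly when $(m-\nu)\rho^2\asymp\gamma^2\log p\to0$. In that case (a) gives (\ref{eq:poi}). Otherwise the ratio exceeds $1+c$ along a subsequence. There is then a threshold above $\rho$ to which (a) applies with some $\xi_1>\xi_0$. By monotonicity in $\rho$, $\limsup\Pp(N^P>0)\ge1-e^{-\xi_1/\varphi}$, so (\ref{eq:poi}) fails.
\end{proof}

\end{document}
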